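\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\les}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title[Long-range scattering for Dirac--Hartree equations]{A short proof of long-range scattering for 2D Dirac--Hartree equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Yang proved that small solutions of the massive Dirac--Hartree equation in the plane, with potential $|x|^{-1}$, are global, decay like $t^{-1}$, and scatter after a logarithmic phase correction. We give a short, self-contained proof of their theorem, which also lowers the required Sobolev index from $n\ge1500$ to $n>16$. The weighted estimates come from two differential operators that commute with the free equation, together with local conservation of charge. The asymptotic equation is needed only in $L^2$. No resonance analysis, null structure, or multilinear multiplier estimate is used.
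\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{main-eq}
\left\{\begin{aligned}
(-i\p_t+\al\cdot D+\beta)\psi&=\lambda\big(|x|^{-1}*|\psi|^2\big)\psi\qquad\text{in }\R\times\R^2,\\
\psi(0)&=\psi_0,
\end{aligned}\right.
\end{equation}
for a spinor $\psi:\R^{1+2}\to\C^2$ of mass one. Here $\lambda\in\R\setminus\{0\}$, $D=-i\nabla$, and
\[
\al^1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\al^2=\begin{bmatrix}0&i\\-i&0\end{bmatrix},\qquad
\beta=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
These matrices are Hermitian, anticommute, and square to the identity. The potential is real, so the density $\rho=|\psi|^2$ and the current $J^l=\psi^\dagger\al^l\psi$ obey
\begin{equation}\label{charge}
\p_t\rho+\p_1J^1+\p_2J^2=0,\qquad\text{and hence}\qquad\|\psi(t)\|_{L^2}=\|\psi_0\|_{L^2}.
\end{equation}
The potential generated by a dispersing solution has size $t^{-1}$. This just fails to be integrable in time, and a logarithmic phase appears in the asymptotics.

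\subsection{Previous Results}
For the nonrelativistic Hartree equation, modified scattering of small solutions is due to Hayashi and Naumkin \cite{HN98}. Other proofs were given by Kato and Pusateri \cite{KP} in Fourier space and, in three dimensions, by Pausader and Xie \cite{PX} in physical space. The semi-relativistic equation was treated by Pusateri \cite{Pu} in three dimensions and by Kwon, Lee and Yang \cite{KLY} in two. For the three-dimensional Dirac--Hartree equation, see Cloos \cite{Cl} and Cho, Kwon, Lee and Yang \cite{CKLY}. Herr, Ifrim and Spitz \cite{HIS} used Lorentz vector fields and wave packets for the three-dimensional Maxwell--Dirac system, which, unlike \eqref{main-eq}, is Lorentz invariant.

The result for \eqref{main-eq} is due to Lee and Yang \cite{LY}, and theirs is the only earlier proof we know of. They split the cubic term into sixteen sign configurations and estimate these by null structures, normal forms, and repeated integrations by parts in frequency. Our purpose is to show that this analysis can be avoided.

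\subsection{Setup and Main Theorem}
Put $\cH=\al\cdot D+\beta$, so that $\cH^2=\bra D^2$. For $\theta\in\{+,-\}$, the orthogonal spectral projections, the free propagator, and the group velocities are
\[
\Pi_\theta(D)=\frac12\Big(1+\theta\frac{\cH}{\bra D}\Big),\quad
U(t)=e^{-it\cH}=\sum_\theta e^{-i\theta t\bra D}\Pi_\theta(D),\quad
v_\theta(\xi)=\theta\frac{\xi}{\bra\xi}.
\]
We write $\psi_\theta=\Pi_\theta(D)\psi$. Fix a real radial $\chi\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. The phase correction of \cite{LY} is $U_{\cB}(t)=\sum_\theta e^{i\cB_\theta(t,D)}\Pi_\theta(D)$, where
\begin{equation}\label{phase}
\cB_\theta(t,\xi)=\sum_{\theta'}\frac{\lambda}{(2\pi)^2}\int_0^t\bigg(\int_{\R^2}\frac{|\wh{\psi_{\theta'}}(s,\sigma)|^2}{|v_\theta(\xi)-v_{\theta'}(\sigma)|}\,d\sigma\bigg)\frac{\chi(s^{-2/n}\xi)}{\bra s}\,ds .
\end{equation}

\begin{thm}\label{main-thm}
Let $n>16$ and $0\le k\le n/4$. There is $\overline{\ve_0}>0$ such that, whenever
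\begin{equation}\label{data}
\|\psi_0\|_{H^n}+\|\bra x^2\psi_0\|_{L^2}\le\ve_0\le\overline{\ve_0},
\end{equation}
the problem \eqref{main-eq} has a unique solution $\psi\in C(\R;H^n)$, and
\begin{equation}\label{decay}
\|\psi(t)\|_{L^\infty}\les\ve_0\bra t^{-1}.
\end{equation}
In addition, there is $\psi^\infty\in L^2(\R^2;\C^2)$ such that for $t\ge0$
\begin{equation}\label{scattering}
\Big\|\bra\xi^k\mathcal F\big\{\psi(t)-U_{\cB}(t)U(t)\psi^\infty\big\}\Big\|_{L^\infty_\xi}\les\ve_0\bra t^{-1/100}.
\end{equation}
\end{thm}

\begin{rem}\label{rem}
\begin{enumerate}
\item The case $n\ge1500$, $k=n/100$ is \cite[Theorem 1.1]{LY}. The smallness of $\|\bra\xi^k\wh{\psi_0}\|_{L^\infty}$, which is also assumed there, follows from \eqref{data} by \eqref{embed} below.
\item If $\psi$ solves the equation, so does $\overline{\psi(-t,-x_1,x_2)}$. We therefore consider only $t\ge0$. We may also take $k=n/4>4$, and do so from now on.
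\end{enumerate}
\end{rem}

\subsection{Idea of Proof}
As in \cite{HN98,KP,LY}, we show that the profile $\Psi(t)=U(-t)\psi(t)$ grows slowly in a weighted norm, that $\wh\Psi$ stays bounded, and that these two facts give the sharp decay. As in \cite{IT,HIS}, the decay is the only a priori assumption. Both nonlinear steps are done differently from \cite{LY}.

\smallskip
\noindent(1) \emph{The weighted estimate.} Let $\Gamma$ be the spinorial Lorentz boost \cite{Kl,Ba}. Eliminating $\p_t$ from $\Gamma$ by means of the free equation gives an operator $K$, which acts on the profile essentially as the weight $x_j$. Passing between two such operators is a device used by Hayashi and Naumkin for the Klein--Gordon equation \cite{HN08}.

We need two weights, and both obvious choices meet an obstacle. The Coulomb convolution does not commute with a boost. For one boost the error involves $\p_t\rho$, which \eqref{charge} makes harmless. For $\Gamma^2$ it involves $\p_tJ$, which is not a divergence. On the other hand, the commutator of $K$ with the potential is a harmless matrix-valued function, but commuting a second $K$ with that matrix loses a factor $x_j$.

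The main observation of this paper is that \emph{the mixed quantity $\Gamma K\psi$ meets neither obstacle}. Its equation is estimated in physical space by H\"older's inequality, without splitting $\psi$ into $\psi_+$ and $\psi_-$.

\smallskip
\noindent(2) \emph{The phase.} Following the classical idea of Dollard \cite{Do}, we replace $x$ by $tv_\theta(D)$ in the nonlinearity. We measure the error only in $L^2$, where Taylor's formula and unitarity suffice. This gives convergence in $L^2$ at a power rate, and interpolation with the slowly growing norms turns it into weighted uniform convergence. This last device is well known; see for instance \cite{PX}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the local theory and the linear estimates. Section~\ref{sec:proof} reduces the theorem to two propositions, which are proved in Sections~\ref{sec:energy} and~\ref{sec:scattering}.

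\subsection*{Notations}
We set $\wh f(\xi)=\mathcal Ff(\xi)=\int e^{-ix\cdot\xi}f\,dx$, $\bra x=(1+|x|^2)^{1/2}$, $\|f\|_r=\|f\|_{L^r(\R^2)}$, and $(f,g)=\int f^\dagger g\,dx$. The $C^{1/2}$ norm is the sum of the supremum norm and the H\"older seminorm. Implicit constants may depend on $n$, $\lambda$, $\chi$ and the exponents involved, but not on $\ve_0$, $t$ or $T$.

\section{Preliminaries}\label{sec:prelim}
We use only textbook results (see \cite{St,Ta}): the Sobolev, Gagliardo--Nirenberg and Hardy--Littlewood--Sobolev inequalities, Mikhlin's theorem, and the product estimate
\begin{equation}\label{tame}
\|fg\|_{H^s}\les\|f\|_\infty\|g\|_{H^s}+\|f\|_{H^s}\|g\|_\infty\qquad(s\ge0).
\end{equation}

\subsection{Solution space}
Let $\Sigma$ be the space with norm $\|f\|_\Sigma=\|f\|_{H^n}+\|\bra x^2f\|_2$. A Fourier multiplier whose symbol is bounded together with two derivatives is bounded on $\Sigma$. In particular $\Pi_\theta(D)$ is bounded on $\Sigma$, and $U(t)$ is a strongly continuous group on $\Sigma$.

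\begin{lemma}[Interpolation]
We have
\begin{align}
\|\bra x^{3/2}\p^\gamma f\|_2&\les\|f\|_\Sigma\qquad(|\gamma|\le4),\label{interp-x}\\
\|\bra\xi^kh\|_\infty&\les\|h\|_{C^{1/2}}^{2/3}\,\|\bra\xi^nh\|_2^{1/4}\,\|h\|_2^{1/12},\label{interp-xi}\\
\|\wh f\|_{C^{1/2}}+\|\bra\xi^k\wh f\|_\infty&\les\|f\|_\Sigma.\label{embed}
\end{align}
\end{lemma}

\begin{proof}
Let $P_N$, $N=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections. The symbol of $\p^\gamma P_N$ and its derivatives are $O(N^4)$, so
\[
\|\bra x^{3/2}\p^\gamma P_Nf\|_2\le\|\bra x^2\p^\gamma P_Nf\|_2^{3/4}\|\p^\gamma P_Nf\|_2^{1/4}\les N^{4-n/4}\|f\|_\Sigma .
\]
Since $n>16$, summation gives \eqref{interp-x}.

Next let $M=\|h\|_{C^{1/2}}>0$ and $m=|h(\xi_0)|$. Then $|h|\ge m/2$ on the disc of radius $(m/2M)^2\le1$ about $\xi_0$. Hence
\[
\bra{\xi_0}^{3k}m^3M^{-2}\les\|\bra\xi^{3k}h\|_2\le\|\bra\xi^nh\|_2^{3/4}\|h\|_2^{1/4},
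\]
which is \eqref{interp-xi}. Finally, \eqref{embed} follows from \eqref{interp-xi} and $H^2\subset C^{1/2}$.
\end{proof}

\subsection{The potential and local solutions}
Write $\cI f=\lambda|x|^{-1}*f=2\pi\lambda|D|^{-1}f$. For $1<r<\infty$, $2<p<\infty$ and $\frac1q=\frac12+\frac1p$,
\begin{equation}\label{coulomb}
\|\cI f\|_\infty\les\|f\|_1^{1/2}\|f\|_\infty^{1/2},\qquad
\|\nabla\cI f\|_r\les\|f\|_r,\qquad
\|\cI f\|_p\les\|f\|_q .
\end{equation}
The first bound follows by splitting the kernel at $|x|^2=\|f\|_1/\|f\|_\infty$. The others are the boundedness of the Riesz transforms and the Hardy--Littlewood--Sobolev inequality. Moreover,
\begin{equation}\label{tameI}
\|(\cI f)u\|_{H^s}\les\|\cI f\|_\infty\|u\|_{H^s}+\|f\|_{H^s}\|u\|_\infty\qquad(s\ge0).
\end{equation}
Indeed, all derivatives of $\chi(D)\cI f$ are $O(\|\cI f\|_\infty)$, and \eqref{tame} applies to $(1-\chi(D))\cI f$.

Equation \eqref{main-eq} can be written as
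\begin{equation}\label{eq-L}
\cL\psi=iV\psi,\qquad V=\cI\rho,\qquad\cL=\p_t+i\cH=\p_t+\al\cdot\nabla+i\beta .
\end{equation}
By \eqref{coulomb} and \eqref{tameI}, the map $(u_1,u_2,u_3)\mapsto\cI(u_1^\dagger u_2)u_3$ is bounded on $\Sigma$ and on each $H^s$ with $s>1$. Picard iteration thus gives a maximal solution $\psi\in C([0,T^*);\Sigma)$, unique in $C_tH^n$, whose $\Sigma$ norm is unbounded if $T^*<\infty$. The equation gives $\psi\in C^m_tH^{n-m}$ for $m\le4$, so $\psi$ and $V$ are $C^4$ in $(t,x)$. Also $x\psi\in C_tH^4$ by \eqref{interp-x}. This regularity justifies the differentiations below.

Our a priori assumption is that, for some $T<T^*$,
\begin{equation}\label{apriori}
\|\psi(t)\|_\infty\le\ve_1\bra t^{-1}\quad\text{on }[0,T],\qquad\text{where }\ve_1:=\ve_0^{1/3}.
\end{equation}
Together with \eqref{charge} and \eqref{coulomb}, it implies
\begin{equation}\label{Lr}
\|\psi(t)\|_r\le\ve_1\bra t^{-1+2/r}\quad(2\le r\le\infty),\qquad\|V(t)\|_\infty\les\ve_1^2\bra t^{-1}.
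\end{equation}

\subsection{Linear decay}
Estimates of the following type are standard; compare \cite{HN98,Pu,KLY}. We include a proof.

\begin{lemma}\label{lem:linear}
For $t\ge1$ and $\theta\in\{+,-\}$,
\[
\|e^{-i\theta t\bra D}f\|_\infty\les t^{-1}\|\bra\xi^4\wh f\|_\infty+t^{-5/4}\|f\|_\Sigma .
\]
\end{lemma}

\begin{proof}
Let $\phi=x\cdot\xi-\theta t\bra\xi$ and $\widetilde\nabla=t^{-1/2}\nabla_\xi$. We claim that, uniformly in $x$,
\begin{equation}\label{osc}
\Big|\int e^{i\phi}\bra\xi^{-4}a(\xi)\,d\xi\Big|\les t^{-1}A,\qquad A:=\max_{m\le3}\|\widetilde\nabla^ma\|_\infty .
\end{equation}
Set $y=\widetilde\nabla\phi=t^{-1/2}(x-tv_\theta(\xi))$, so that $|\widetilde\nabla^my|\les1$ for $m\ge1$. The operator $\bra y^{-2}(1-iy\cdot\widetilde\nabla)$ fixes $e^{i\phi}$. Its coefficients and their $\widetilde\nabla$-derivatives are $O(\bra y^{-1})$. Three integrations by parts therefore bound the integral by $CA\int\bra y^{-3}\bra\xi^{-4}d\xi$. The map $\xi\mapsto y$ is injective with Jacobian $t\bra\xi^{-4}$, and \eqref{osc} follows.

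Now split $h=\bra D^4f$ into $h_1=\chi(x/\sqrt t)h$ and $h_2=h-h_1$. We have $\wh{h_1}=(2\pi)^{-2}t\,\wh\chi(\sqrt t\,\cdot)*\wh h$, so \eqref{osc} applies to $a=\wh{h_1}$ with $A\les\|\wh h\|_\infty$. This gives the first term. With $a=1$, \eqref{osc} says that the kernel of $e^{-i\theta t\bra D}\bra D^{-4}$ is $O(t^{-1})$. By Cauchy--Schwarz and \eqref{interp-x},
\[
\|h_2\|_1\les t^{-1/4}\|\bra x^{3/2}h\|_2\les t^{-1/4}\|f\|_\Sigma,
\]
which gives the second term.
\end{proof}

\section{Proof of Theorem~\ref{main-thm}}\label{sec:proof}
Let $\de_0=1/300$, and define
\[
\Psi(t)=U(-t)\psi(t),\qquad\Psi_\theta=\Pi_\theta(D)\Psi=e^{i\theta t\bra D}\psi_\theta,\qquad g_\theta=e^{-i\cB_\theta}\wh{\Psi_\theta}.
\]

\begin{prop}[Weighted energy estimate]\label{prop-energy}
Suppose that \eqref{data} and \eqref{apriori} hold, with $\ve_0$ small. Then
\[
\|\Psi(t)\|_\Sigma\les\ve_0\bra t^{\de_0}\qquad(0\le t\le T).
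\]
\end{prop}

\begin{prop}\label{prop-scattering}
Under the same hypotheses, for $\theta\in\{+,-\}$,
\[
\big\|\bra\xi^k\big(g_\theta(t_2)-g_\theta(t_1)\big)\big\|_\infty\les\ve_0\bra{t_1}^{-1/100}\qquad(0\le t_1\le t_2\le T).
\]
\end{prop}

We deduce the theorem from these. Since $\cB_\theta$ is real, Proposition~\ref{prop-scattering} with $t_1=0$ and \eqref{embed} give $\|\bra\xi^k\wh{\Psi_\theta}(t)\|_\infty\les\ve_0$. Apply Lemma~\ref{lem:linear} to $f=\Psi_\theta(t)$ for $t\ge1$, and the Sobolev embedding for $t\le1$. With Proposition~\ref{prop-energy} we obtain
\[
\|\psi(t)\|_\infty\le C\ve_0\bra t^{-1}\le\tfrac12\ve_1\bra t^{-1}\qquad\text{on }[0,T],
\]
if $\ve_0$ is small. The same bound holds at $t=0$ by \eqref{data}. By continuity, \eqref{apriori} holds for every $T<T^*$. Proposition~\ref{prop-energy} then forces $T^*=\infty$, and \eqref{decay} is proved.

By Proposition~\ref{prop-scattering}, $g_\theta(t)$ has a limit $g_\theta^\infty=\Pi_\theta(\xi)g_\theta^\infty$, and
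\[
\|\bra\xi^k(g_\theta(t)-g_\theta^\infty)\|_\infty\les\ve_0\bra t^{-1/100}.
\]
Define $\psi^\infty\in L^2$ by $\wh{\psi^\infty}=g_+^\infty+g_-^\infty$. Then
\[
\mathcal F\big\{\psi(t)-U_{\cB}(t)U(t)\psi^\infty\big\}=\sum_\theta e^{i\cB_\theta(t,\xi)-i\theta t\bra\xi}\big(g_\theta(t)-g_\theta^\infty\big),
\]
which yields \eqref{scattering}.\qed

\section{Weighted Energy estimates: Proof of Proposition~\ref{prop-energy}}\label{sec:energy}
Set $\kappa=\de_0/3$, $p=2/\kappa$ and $\frac1q=\frac12+\frac1p$. If $u$ is $C^1$ and $u,\cL u\in L^\infty([0,T];H^s)$, Duhamel's formula gives
\begin{equation}\label{duhamel}
\|u(t)\|_{H^s}\le\|u(0)\|_{H^s}+\int_0^t\|\cL u(\tau)\|_{H^s}\,d\tau .
\end{equation}
We use it three times, together with the following fact. For a bounded function $y\ge0$ on $[0,T]$, $a\in\{\kappa,3\kappa\}$ and $\ve_1$ small,
\begin{equation}\label{gronwall}
y(t)\les\ve_0\bra t^a+\ve_1^2\int_0^t\frac{y(\tau)}{\bra\tau}\,d\tau\quad\Longrightarrow\quad y(t)\les\ve_0\bra t^a .
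\end{equation}
To see this, take the supremum of $\bra t^{-a}y(t)$ and absorb the integral. Recall also that $\ve_1^3=\ve_0$.

\subsection{The Sobolev norm}
By \eqref{tame}, \eqref{tameI} and \eqref{Lr},
\[
\|V\psi\|_{H^n}\les\big(\|V\|_\infty+\|\psi\|_\infty^2\big)\|\psi\|_{H^n}\les\ve_1^2\bra t^{-1}\|\psi\|_{H^n}.
\]
Thus \eqref{duhamel} and \eqref{gronwall} give
\begin{equation}\label{Hn}
\|\Psi(t)\|_{H^n}=\|\psi(t)\|_{H^n}\les\ve_0\bra t^\kappa .
\end{equation}
The Sobolev and Gagliardo--Nirenberg inequalities give
\[
\|\nabla V\|_{W^{1,\infty}}\les\|\rho\|_{W^{2,4}}\les\|\rho\|_\infty^{1/2}\|\rho\|_{H^4}^{1/2}\les\|\psi\|_\infty^{3/2}\|\psi\|_{H^4}^{1/2}\les\ve_1^2\bra t^{-1}.
\]
By duality, it follows that
\begin{equation}\label{Vmult}
\|Vu\|_{H^{-2}}\les\|V\|_{W^{2,\infty}}\|u\|_{H^{-2}}\les\ve_1^2\bra t^{-1}\|u\|_{H^{-2}} .
\end{equation}

\subsection{Commutation identities}
Fix $j\in\{1,2\}$ for the rest of this section, and set
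\[
w=\bra t+|x_j|,\qquad Z=t\p_j+x_j\p_t,\qquad\Gamma=Z-\tfrac12\al^j,\qquad K=\Gamma-x_j\cL .
\]
The operator $K$ contains no time derivative:
\begin{equation}\label{K}
K=t\p_j-ix_j\cH-\tfrac12\al^j=t\p_j-i\cH x_j+\tfrac12\al^j .
\end{equation}
From $[\cL,Z]=\p_j+\al^j\p_t=\frac12(\cL\al^j+\al^j\cL)$ and $[\cL,x_j]=\al^j$ we get
\begin{equation}\label{comm}
\cL\Gamma=(\Gamma+\al^j)\cL,\qquad\cL K=K\cL .
\end{equation}
Hence $KU(t)=U(t)K_0$, where $K_0$ is $K$ at $t=0$. By \eqref{K},
\begin{equation}\label{K0}
K_0=-i\cH x_j+\tfrac12\al^j,\qquad K_0^2=-\bra D^2x_j^2-i(\cH\al^j+D_j)x_j+\tfrac14 .
\end{equation}
Applying these to $\Psi$ gives
\begin{equation}\label{weights}
\|x_j\Psi\|_2+\|x_j^2\Psi\|_2\les\|\psi\|_2+\|K\psi\|_2+\|K^2\psi\|_{H^{-2}} .
\end{equation}
It therefore suffices to estimate the last two norms.

By \eqref{eq-L} and \eqref{comm},
\begin{align}
(\cL-iV)K\psi&=iG\psi,& G&:=[K,V]=t\p_jV-x_j\,\al\cdot\nabla V,\label{eq-K}\\
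(\cL-iV)\Gamma K\psi&=iF,& F&:=(ZV+V\al^j)K\psi+(Z+\tfrac12\al^j)(G\psi).\label{eq-GK}
\end{align}
Clearly $|G|\les w|\nabla V|$. Since $Z(t)=x_j$, $Z(x_j)=t$ and $[Z,\p_l]=-\de_{jl}\p_t$, we also have $|ZG|\les w(|\nabla_{t,x}V|+|\nabla ZV|)$. Consequently
\begin{equation}\label{F}
|F|\les\big(|V|+|ZV|+w|\nabla V|\big)\big(|K\psi|+|Z\psi|\big)+\big(|\nabla_{t,x}V|+|\nabla ZV|\big)\,w|\psi| .
\end{equation}

The next lemma moves the weight and the boost through the Coulomb kernel.

\begin{lemma}\label{lem:V}
The potential satisfies
\begin{gather}
|x_jV|\les|\cI(x_j\rho)|+\|\psi\|_2^2,\qquad|x_j\nabla V|\les|\nabla\cI(x_j\rho)|+|V|,\label{xV}\\
ZV=\cI\Big(Z\rho-\sum_{l=1}^2\frac{D_jD_l}{|D|^2}J^l\Big).\label{ZV}
\end{gather}
\end{lemma}

\begin{proof}
Let $\omega=x_j/|x|=\p_j|x|$. Writing $x_j=y_j+(x_j-y_j)$ under the convolution integral gives
\[
x_jV=\cI(x_j\rho)+\lambda\,\omega*\rho .
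\]
Since $|\omega|\le1$, $|\nabla\omega|\le|x|^{-1}$ and $\rho\ge0$, this identity and its gradient give \eqref{xV}. Its time derivative, combined with \eqref{charge}, gives
\[
x_j\p_tV=\cI(x_j\p_t\rho)-\lambda\sum_l(\p_l\omega)*J^l .
\]
The kernel $\p_l\omega=\p_l\p_j|x|$ is homogeneous of degree $-1$, and $\Delta|x|=|x|^{-1}$. Its Fourier transform is therefore $2\pi\eta_j\eta_l|\eta|^{-3}$. Adding $t\p_jV=\cI(t\p_j\rho)$, we obtain \eqref{ZV}.
\end{proof}

\subsection{The first weight}
By \eqref{K}, $x_j\psi=i\cH^{-1}(K-t\p_j-\frac12\al^j)\psi$. Let $2\le r<\infty$. The operator $\cH^{-1}=\cH\bra D^{-2}$ maps $L^2$ into $H^1\subset L^r$. By Mikhlin's theorem, $\cH^{-1}$ and $\cH^{-1}\p_j$ are bounded on $L^r$. Hence
\begin{equation}\label{wpsi}
\|w\psi\|_r\les\|K\psi\|_2+\bra t\|\psi\|_r\le\|K\psi\|_2+\ve_1\bra t^{2/r}.
\end{equation}
Since $\|\nabla V\|_3\les\|\psi\|_6^2\le\ve_1^2\bra t^{-4/3}$, it follows that
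\[
\|G\psi\|_2\les\|\nabla V\|_3\|w\psi\|_6\les\ve_1^2\bra t^{-1}\|K\psi\|_2+\ve_0\bra t^{-1}.
\]
Also $\|K_0\psi_0\|_2\les\ve_0$ by \eqref{interp-x}. Applying \eqref{duhamel} and \eqref{gronwall} to \eqref{eq-K}, we find
\begin{equation}\label{first}
\|K\psi\|_2\les\ve_0\bra t^\kappa .
\end{equation}
Inserting this in \eqref{wpsi}, and using $Z\psi=K\psi+\frac12\al^j\psi+iVx_j\psi$, we obtain
\begin{equation}\label{psi-bounds}
\|w\psi\|_2\les\ve_1\bra t,\qquad\|w\psi\|_p+\|K\psi\|_2+\|Z\psi\|_2\les\ve_1\bra t^\kappa .
\end{equation}

\subsection{The second weight}
We have $|Z\rho|\le2|\psi||Z\psi|$, $|J^l|\le|\psi|^2$ and $\p_tV=-\sum_l\p_l\cI J^l$. Thus Lemma~\ref{lem:V}, \eqref{coulomb}, and the boundedness of $D_jD_l|D|^{-2}$ on $L^q$ and $L^2$ give
\begin{equation}\label{V-bounds}
\begin{aligned}
\|V\|_p+\|ZV\|_p&\les\|\psi\|_p\big(\|\psi\|_2+\|Z\psi\|_2\big)\les\ve_1^2\bra t^{-1+2\kappa},\\
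\|w\nabla V\|_p&\les\|\psi\|_\infty\|w\psi\|_p+\|V\|_p\les\ve_1^2\bra t^{-1+2\kappa},\\
\|\nabla_{t,x}V\|_2+\|\nabla ZV\|_2&\les\|\psi\|_\infty\big(\|\psi\|_2+\|Z\psi\|_2\big)\les\ve_1^2\bra t^{-1+2\kappa}.
\end{aligned}
\end{equation}
Every term in \eqref{F} is now a product of an $L^p$ function and an $L^2$ function, one bounded in \eqref{psi-bounds} and the other in \eqref{V-bounds}. Since $L^q\subset H^{-2}$,
\begin{equation}\label{F-bound}
\|F\|_{H^{-2}}\les\|F\|_q\les\ve_0\bra t^{-1+3\kappa}.
\end{equation}

It remains to compare $\Gamma K\psi$ with $K^2\psi$. By \eqref{eq-K},
\[
\Gamma K\psi-K^2\psi=x_j\cL K\psi=ix_jVK\psi+iGx_j\psi .
\]
We use \eqref{xV} and $\|\cI(x_j\rho)\|_p\les\|w\psi\|_p\|\psi\|_2\les\ve_1^2\bra t^\kappa$ to get
\begin{equation}\label{difference}
\begin{aligned}
\|\Gamma K\psi-K^2\psi\|_{H^{-2}}&\les\big(\|\cI(x_j\rho)\|_p+\|\psi\|_2^2\big)\|K\psi\|_2+\|w\nabla V\|_p\|w\psi\|_2\\
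&\les\ve_0\bra t^{2\kappa}.
\end{aligned}
\end{equation}
By \eqref{K0}, $\|K^2\psi\|_{H^{-2}}\les\|\Psi\|_\Sigma$. So $\|\Gamma K\psi\|_{H^{-2}}$ is bounded on $[0,T]$, and is $O(\ve_0)$ at $t=0$. We may therefore apply \eqref{duhamel} and \eqref{gronwall} to \eqref{eq-GK}. With \eqref{Vmult} and \eqref{F-bound}, this gives
\[
\|\Gamma K\psi\|_{H^{-2}}\les\ve_0\bra t^{3\kappa}=\ve_0\bra t^{\de_0}.
\]
By \eqref{difference}, $K^2\psi$ obeys the same bound. Proposition~\ref{prop-energy} now follows from \eqref{Hn}, \eqref{first}, and \eqref{weights} for $j=1,2$.\qed

\section{Modified scattering: Proof of Proposition~\ref{prop-scattering}}\label{sec:scattering}

\subsection{The phase}
Let $\mu(t,\cdot)$ be the distribution of charge in velocity, defined by
\[
\int\varphi(y)\mu(t,y)\,dy=\frac1{(2\pi)^2}\sum_\theta\int\varphi(v_\theta(\sigma))\,|\wh{\psi_\theta}(t,\sigma)|^2\,d\sigma
\]
for bounded measurable $\varphi$. Each $v_\theta$ is a $1$-Lipschitz diffeomorphism of $\R^2$ onto the unit disc, with Jacobian $\bra\sigma^{-4}$. Hence $\mu$ vanishes outside that disc. By \eqref{embed} and Proposition~\ref{prop-energy},
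\begin{equation}\label{mu}
\|\mu(t)\|_\infty\les\|\bra\xi^2\wh\Psi(t)\|_\infty^2\les\ve_0^2\bra t^{2\de_0}.
\end{equation}
In this notation \eqref{phase} becomes
\[
\cB_\theta(t,\xi)=\int_0^tb_\theta(s,\xi)\,\frac{\chi(s^{-2/n}\xi)}{\bra s}\,ds,\qquad b_\theta(t,\xi):=(\cI\mu(t))(v_\theta(\xi)).
\]
By Morrey's embedding and \eqref{coulomb},
\[
\|b_\theta\|_{C^{1/2}}\les\|\cI\mu\|_\infty+\|\nabla\cI\mu\|_4\les\|\mu\|_\infty .
\]
Also $\|\chi(s^{-2/n}\cdot)\|_{C^{1/2}}\les1+s^{-1/n}$. Therefore $\|\cB_\theta(t)\|_{C^{1/2}}\les\bra t^{2\de_0}$. Since $\cB_\theta$ is real, \eqref{embed} and Proposition~\ref{prop-energy} give
\begin{equation}\label{g-strong}
\|g_\theta(t)\|_{C^{1/2}}+\|\bra\xi^ng_\theta(t)\|_2\les\ve_0\bra t^{3\de_0}.
\end{equation}

\subsection{The asymptotic equation in $L^2$}

\begin{lemma}\label{lem:ode}
For $1\le t\le T$,
\[
\Big\|V\psi-\frac1t\sum_\theta b_\theta(t,D)\psi_\theta\Big\|_2\les\ve_0t^{-5/4+2\de_0}.
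\]
\end{lemma}

\begin{proof}
For $R\ge0$ let $c_R(x)=(|x|^2+R^2)^{-1/2}$. For $R>0$,
\begin{equation}\label{cR}
\|c_0-c_R\|_1=2\pi R,\qquad c_R(x)=\int e^{i\eta\cdot x}\,d\nu(\eta),\quad d\nu:=\frac{e^{-R|\eta|}}{2\pi|\eta|}\,d\eta .
\end{equation}
The first identity is a computation in polar coordinates. The second follows by integrating the Poisson kernel formula $\frac1{2\pi}\int e^{i\eta\cdot x-r|\eta|}d\eta=r(|x|^2+r^2)^{-3/2}$ over $r>R$. Thus
\begin{equation}\label{exact}
(c_R*\rho)\psi=\int(e^{i\eta\cdot x}\psi,\psi)\,e^{i\eta\cdot x}\psi\,d\nu(\eta).
\end{equation}

Replace both factors $e^{i\eta\cdot x}$ by the unitary operator $E_\eta=\sum_\theta e^{it\eta\cdot v_\theta(D)}\Pi_\theta(D)$. By Plancherel's theorem, $(E_\eta\psi,\psi)=\int e^{-it\eta\cdot y}\mu(t,y)\,dy$. Since $c_R(tz)=t^{-1}c_{R/t}(z)$, the result is
\begin{equation}\label{model}
\int(E_\eta\psi,\psi)\,E_\eta\psi\,d\nu(\eta)=\frac1t\sum_\theta(c_{R/t}*\mu)(v_\theta(D))\,\psi_\theta .
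\end{equation}
To estimate the error, note that
\[
\mathcal F\big\{(e^{i\eta\cdot x}-E_\eta)\psi_\theta\big\}(\xi)=e^{-i\theta t\bra{\xi-\eta}}\wh{\Psi_\theta}(\xi-\eta)-e^{-i\theta t\bra\xi+it\eta\cdot v_\theta(\xi)}\wh{\Psi_\theta}(\xi).
\]
By Taylor's formula the two phases differ by $O(t|\eta|^2)$, uniformly in $\xi$. Moreover, $\|\wh{\Psi_\theta}(\cdot-\eta)-\wh{\Psi_\theta}\|_2\le|\eta|\|\nabla\wh{\Psi_\theta}\|_2$. Hence
\[
\|(e^{i\eta\cdot x}-E_\eta)\psi\|_2\les\big(|\eta|+t|\eta|^2\big)\|\Psi\|_\Sigma .
\]
Since $\int|\eta|^md\nu=m!\,R^{-m-1}$, the functions \eqref{exact} and \eqref{model} differ in $L^2$ by at most $C\ve_0^3t^{\de_0}(R^{-2}+tR^{-3})$.

Finally we remove the regularization on both sides. By \eqref{cR}, \eqref{apriori} and \eqref{mu},
\[
\|(c_0-c_R)*\rho\|_\infty+\frac1t\|(c_0-c_{R/t})*\mu\|_\infty\les R\|\rho\|_\infty+Rt^{-2}\|\mu\|_\infty\les Rt^{-2+2\de_0}.
\]
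The norm in the lemma is therefore at most
\[
C\ve_0t^{2\de_0}\big(R^{-2}+tR^{-3}+Rt^{-2}\big),
\]
and we choose $R=t^{3/4}$.
\end{proof}

\subsection{Uniform convergence}
For $1\le t\le T$, equation \eqref{eq-L} gives
\[
\p_tg_\theta=ie^{-i\cB_\theta+i\theta t\bra\xi}\Big[\Big(\Pi_\theta\wh{V\psi}-\frac{b_\theta}t\wh{\psi_\theta}\Big)+\Big(\frac1t-\frac{\chi(t^{-2/n}\xi)}{\bra t}\Big)b_\theta\wh{\psi_\theta}\Big].
\]
The first term is controlled by applying $\Pi_\theta(D)$ to the difference in Lemma~\ref{lem:ode}. For the second, we use $t^{-1}-\bra t^{-1}\les t^{-3}$ and $|1-\chi(t^{-2/n}\xi)|\les t^{-2}\bra\xi^n$. Its $L^2$ norm is then at most $Ct^{-3}\|b_\theta\|_\infty\|\psi\|_{H^n}\les\ve_0t^{-2}$. Thus
\[
\|\p_tg_\theta\|_2\les\ve_0t^{-5/4+2\de_0}.
\]

Let $1\le t_1\le t_2\le\min(2t_1,T)$ and $h=g_\theta(t_2)-g_\theta(t_1)$. The last bound and \eqref{g-strong} give
\[
\|h\|_2\les\ve_0t_1^{-1/4+3\de_0},\qquad\|h\|_{C^{1/2}}+\|\bra\xi^nh\|_2\les\ve_0t_1^{3\de_0}.
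\]
By \eqref{interp-xi}, and since $\de_0=1/300$,
\[
\|\bra\xi^kh\|_\infty\les\ve_0t_1^{-1/48+3\de_0}\le\ve_0t_1^{-1/100}.
\]
Summing over dyadic time intervals removes the restriction $t_2\le2t_1$. For $0\le t\le1$ we have $\|\bra\xi^kg_\theta(t)\|_\infty\les\ve_0$, by \eqref{embed} and Proposition~\ref{prop-energy}, which covers the case $t_1<1$. This proves Proposition~\ref{prop-scattering}, and with it Theorem~\ref{main-thm}.\qed

\end{document}
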